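\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\IP}{\mathit{IP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
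\DeclareMathOperator{\rk}{rk}

\title[Hodge-expressivity in arbitrary rank and degree]{Hodge-expressivity of moduli spaces of vector bundles of arbitrary rank and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25, 14H60, 55N33}
\keywords{Maximal real algebraic varieties, intersection cohomology, moduli spaces of vector bundles, cohomological Hall algebras}

\begin{document}

\begin{abstract}
Brugall\'e and Schaffhauser showed that, over a maximal real curve, the mod $2$ Betti numbers of a real moduli space of bundles of coprime rank and degree are sums of Hodge numbers of the complex moduli space. We determine exactly when this identity holds, in intersection cohomology, for arbitrary rank and degree. With fixed determinant, and apart from one case where the moduli space is $\mathbf P^3$, it holds in genus at least two if and only if the rank is odd or the determinant is not the square of a real line bundle. We also prove a converse for non-maximal curves, which answers a question of the same authors.
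\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
If $X$ is a variety or a stack defined over $\R$, we write $X$ for its complex points and $\R X$ for its real points. Coefficients lie in $\F=\Z/2\Z$ unless others are indicated, and direct images are derived. The Poincar\'e series of a space, or of the hypercohomology of a complex of sheaves, is written $P_t$. For a projective variety $X$, we put
\[
\IH_{(x,y)}(X)\ =\ \sum_{i,j\ge 0} h^{i,j}\big(\IH^{i+j}(X;\Q)\big)\,x^iy^j .
\]
The coefficient of a monomial $m$ in a series $f$ is $[m]f$.

\section{Introduction}

\subsection{Hodge-expressive varieties and intersection cohomology}
A real algebraic variety $X$ is maximal when $\R X$ and $X$ have the same total mod $2$ Betti number. Brugall\'e and Schaffhauser \cite{BS} singled out a stronger property. They call a smooth projective real variety \emph{Hodge-expressive} when its integral cohomology has no torsion and $b_i(\R X)=\sum_j h^{i,j}(X)$ for every $i$.

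For a singular variety, the pure Hodge structure is carried by intersection cohomology, so one needs a counterpart of this theory on $\R X$. We use the self-dual one introduced by Hone \cite{Hone}, which is a real version of the geometric extensions of McNamara and of Hone and Williamson (see \cite{HW}). Let $X$ be an irreducible projective real variety with a smooth real point. Let $\rho:\widetilde X\to X$ be a real resolution which is an isomorphism over a dense Zariski open set $U$. By the Krull--Schmidt theorem,
\begin{equation}\label{eq:defI}
\rho_*\F_{\R\widetilde X}\ \simeq\ \cI_X\oplus K,
\end{equation}
where $K$ vanishes on $\R U$ and no non-zero direct summand of $\cI_X$ does. The complex $\cI_X$ does not depend on the choices \cite{Hone}. We set $\IP_t(\R X)=P_t(\cI_X)$.

\begin{defi}
The variety $X$ is \emph{$\IH$-expressive} if
\[
\IP_t(\R X)\ =\ \IH_{(t,1)}(X).
\]
\end{defi}

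For a smooth variety with torsion-free cohomology, this is Hodge-expressivity.

\subsection{Moduli spaces of vector bundles of arbitrary rank and degree}
Throughout, $\sC$ is a smooth connected real projective curve of genus $g\ge2$ with $\R\sC\neq\emptyset$. Let $\M_\sC(r,d)$ be the moduli space of semistable bundles of rank $r$ and degree $d$. For a real line bundle $\Lambda$ of degree $d$, let $\M_\sC(r,\Lambda)$ be the subvariety of bundles with determinant $\Lambda$.

The main theorem of \cite{BS} says that both spaces are Hodge-expressive if $\sC$ is maximal and $\gcd(r,d)=1$. Its proof matches the recursion of Atiyah and Bott \cite{AB}, refined to Hodge numbers, with its real analogue due to Liu and Schaffhauser \cite{LS}. Fu \cite{Fu} then gave another proof of maximality and extended it to parabolic and Higgs bundles, and Baird \cite{BaHiggs} obtained Hodge-expressivity for Higgs bundles. These results concern smooth moduli spaces.

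When $\gcd(r,d)>1$, the moduli spaces are singular unless $g=r=2$. We refer to the case $g=r=2$ with $d$ even as the \emph{exceptional case}; there $\M_\sC(2,\Lambda)\simeq\mathbf P^3$ \cite{NR}. The polynomial $\IH_{(x,y)}(\M_\sC(r,d))$ was computed for all $r$ and $d$ by Mozgovoy and Reineke \cite{MR}. Our main result compares it with the real locus.

\begin{thm}\label{thm:main}
Assume that $\sC$ is maximal. Let $r\ge1$ and $d\in\Z$, outside the exceptional case, and let $\Lambda$ be a real line bundle of degree $d$.
\begin{enumerate}
\item The variety $\M_\sC(r,\Lambda)$ is $\IH$-expressive if and only if $r$ is odd or $\Lambda$ is not the square of a real line bundle.
\item The variety $\M_\sC(r,d)$ is $\IH$-expressive if and only if $\gcd(r,d)$ is odd.
\end{enumerate}
\end{thm}

The squares fill at most one of the $2^g$ components of $\R\Pic^d(\sC)$. So for \emph{every} rank and degree, the identity of \cite{BS} holds for all determinants outside a single component.

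For a non-maximal curve, even the total dimensions differ.

\begin{prop}\label{prop:converse}
Let $r\ge2$, outside the exceptional case, and assume that $r$ is odd or that $\Lambda$ is not the square of a real line bundle. Then
\[
\IP_1\big(\R\M_\sC(r,\Lambda)\big)\ \le\ \dim \IH^*\big(\M_\sC(r,\Lambda);\Q\big),
\]
with equality if and only if $\sC$ is maximal.
\end{prop}

For coprime $r$ and $d$, this shows that $\M_\sC(r,\Lambda)$ is maximal only if $\sC$ is. That question was left open in \cite{BS}, after a computer check up to rank $6$ in \cite{LS}. The proposition comes from a formula for $\IP_t(\R\M_\sC(r,\Lambda))$ which holds whether or not $\sC$ is maximal (Theorem \ref{thm:formula}). We do not compute this polynomial when $r$ is even and $\Lambda$ is a square, and we make no claim about the ordinary cohomology of the singular moduli spaces.

The proof in \cite{MR} relies on the decomposition theorem, which is not available on real points or modulo $2$. We replace it by a splitting of a real version of the cohomological Hall algebra. The Hall product and its shuffle formula are due to Kontsevich and Soibelman \cite{KS}, and the version over the moduli space to Davison and Meinhardt \cite{DM}. With rational coefficients, the Hall algebra of a symmetric quiver is free by a theorem of Efimov \cite{Ef}. We borrow from \cite{DM,DoMo} the idea of proving such statements with a localized coproduct. The new point is that enough of this structure survives modulo $2$ in the classes that are not divisible by $2$.

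\subsection{Outline of the paper}
Theorem \ref{thm:main} and Proposition \ref{prop:converse} are proved in Section \ref{sec:proofs}. Section \ref{sec:compl} treats torsion when $\gcd(r,d)$ is odd, and works out rank two.

\section{$\IH$-expressivity for moduli spaces of vector bundles}\label{sec:proofs}

After some preliminaries, we split off the indecomposable part of the real Hall algebra in Section \ref{sec:hall} and identify it in Section \ref{sec:ident}. Sections \ref{sec:hodge} and \ref{sec:betti} deduce the ``if'' parts of Theorem \ref{thm:main}, and Proposition \ref{prop:converse}. The ``only if'' parts are proved in Section \ref{sec:square}.

\subsection{Preliminaries}\label{sec:prelim}
Our complexes live on compact semialgebraic sets, are bounded below, and have semialgebraically constructible cohomology. The bounded ones have finite endomorphism rings and satisfy the Krull--Schmidt theorem. In general $\End(K)=\varprojlim\End(\tau_{\le m}K)$. Hence, for $\theta\in\End(K)$, the sequence $\theta^{N!}$ converges to an idempotent $\theta^\infty$, which splits. Given an open set $U$, call a complex \emph{minimal} if none of its non-zero direct summands vanishes on $U$.

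\begin{lem}\label{lem:min}
\textup{(a)} Two minimal complexes are isomorphic if there are morphisms between them, in both directions, which are isomorphisms over $U$.

\textup{(b)} If $K$ is bounded and minimal, then $\bigoplus_{j\ge0}K[-j]$ is minimal.
\end{lem}

\begin{proof}
(a) Let $\theta$ be either composite. The image of $1-\theta^\infty$ vanishes on $U$, so it is zero and $\theta$ is invertible.

(b) Say $K$ lies in degrees $[0,b]$. Let $L$ be a summand of the direct sum which vanishes on $U$, with $\cH^i(L)\ne0$. Take an indecomposable summand of $\tau_{\le i+b}L$ with non-zero $\cH^i$. By Krull--Schmidt it is a summand of $\tau_{\le i+b}(K[-j])$ for some $j\le i$. This truncation equals $K[-j]$, a contradiction.
\end{proof}

\subsubsection*{Topological types}
Write $(r,d)=(hr_0,hd_0)$ with $h=\gcd(r,d)$. Put $\M_n=\M_\sC(nr_0,nd_0)$, with $\M_0$ a point, and let $\pi:\fM_n\to\M_n$ be the stack of semistable bundles. Let $s\ge1$ be the number of circles of $\R\sC$, so that $\sC$ is maximal when $s=g+1$. Fix $p\in\R\sC$, and consider the group
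\[
\Gamma\ =\ \big\{(n,w)\in\Z\times\F^s\ :\ w_1+\dots+w_s\equiv nd_0\big\}.
\]
We call $n$ the \emph{level} of $(n,w)$. The space $\R\Pic^{nd_0}(\sC)$ is a union of $2^{s-1}$ tori of dimension $g$, indexed by the first Stiefel--Whitney class $w$ along the real circles \cite{GH}. The determinant therefore splits $\R\M_n$ and $\R\fM_n$ into open and closed pieces $\R\M_\gamma$ and $\R\fM_\gamma$, for $\gamma=(n,w)\in\Gamma$.

We have $\gamma\in2\Gamma$ if and only if the rank $nr_0$ is even and $w=0$. Since a torus is divisible, the condition $w=0$ means that the determinant is the square of a real line bundle. For $\gamma\notin2\Gamma$ of positive level, two facts will be used.
\begin{itemize}
\item[(i)] Every stable point of $\R\M_\gamma$ comes from a real bundle, and a real bundle of class $\gamma$ which is stable over $\R$ is stable over $\C$. Indeed, the exceptions would be quaternionic bundles, or real bundles of the form $F\oplus\overline F$, where $\overline F$ is the Galois conjugate of $F$ (see \cite{BHH}). Both have even rank and $w=0$.
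\item[(ii)] There is a class $\eta\in H^1(\R\fM_\gamma)$ which is non-zero on the classifying space of the scalars $\{\pm1\}$. In odd rank, take the first Stiefel--Whitney class of the fibre at $p$ of the universal bundle. In even rank, integrate its second Stiefel--Whitney class over a circle with $w_i=1$. Twisting by a line bundle with Stiefel--Whitney class $v$ adds $v$ in both cases.
\end{itemize}

\subsubsection*{Approximation by proper maps}
Let $Y_N$ be the moduli space of semistable bundles $E$ of level $n$, with $N$ vectors in $E_p$ that do not all lie in a proper subbundle of the same slope. It is smooth and the map $f:Y_N\to\M_n$ is projective. Its fibre over a stable bundle is the projective space of $E_p^{\oplus N}$ \cite{MR}. Moreover $Y_N$ is open in a vector bundle over $\fM_n$, and the codimension of the complement tends to infinity with $N$. So on real points
\begin{equation}\label{eq:approx}
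\tau_{\le m}\,\pi_*\F\ \simeq\ \tau_{\le m}\,f_*\F\qquad(N\gg m).
\end{equation}
In particular $\pi_*\F$ is constructible, and it satisfies base change and the K\"unneth formula.

\subsubsection*{Local structure}
The stalk of $\pi_*\F$ at $x$ vanishes unless $x$ is the class of a real bundle $E=E_1\oplus\dots\oplus E_m$, with the $E_i$ stable over $\R$ and of the same slope. Put $G=\Aut(E)$ and $V=\Ext^1(E,E)$, both taken over $\R$. By Luna's theorem \cite{Lu}, with the slice chosen over $\R$, the map $\pi$ is \'etale locally at $x$ the map $[V/G]\to V/\!\!/G$. The group $G$ is a product of general linear groups over $\R$, $\C$ and $\mathbb H$. It has trivial Galois cohomology, so the real points of $[V/G]$ form the quotient of the real vector space by the real group. The stalk is therefore $H^*(BG)$. Restriction to the subgroup $T=\{\pm1\}^m$ gives an embedding
\begin{equation}\label{eq:stalk}
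H^*\big((\pi_*\F)_x\big)\ =\ H^*(BG)\ \subset\ \F[u_1,\dots,u_m].
\end{equation}
For the smooth substack $\fM_\Lambda$ of bundles with determinant isomorphic to $\Lambda$, the same description holds with $V$ replaced by the kernel of the trace. This only changes the trivial summand $V^G$ of $V$.

Finally, for $\Lambda$ in the component corresponding to any $\gamma$, the restriction map
\begin{equation}\label{eq:baird}
H^*(\R\fM_\gamma)\longrightarrow H^*(\R\fM_\Lambda)\quad\text{is surjective.}
\end{equation}
This is due to Baird \cite{Ba}. Without assuming coprimality, he proves surjectivity for the classifying spaces of the gauge groups, and equivariant perfection of the real Harder--Narasimhan stratification with fixed determinant.

\subsection{The Hall algebra of real bundles}\label{sec:hall}
Direct sum makes $\bigsqcup_n\R\M_n$ a commutative monoid whose addition is proper with finite fibres. So $K\boxdot L=\oplus_*(K\boxtimes L)$ is a symmetric monoidal product on complexes. Put
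\[
\delta_n=(g-1)\binom{nr_0}{2},\qquad \cA_\gamma=\pi_*\F_{\R\fM_\gamma}[\delta_n],\qquad \cA=\bigoplus_\gamma\cA_\gamma .
\]
For two levels $n',n''$, with ranks $r',r''$, let $c=(g-1)r'r''=\delta_{n'+n''}-\delta_{n'}-\delta_{n''}$.

The stack of exact sequences $0\to E'\to E\to E''\to0$ is smooth. It is proper over $\fM_{n'+n''}$, and its dimension is smaller by $c$. On real points, pull-back from $\R\fM_{n'}\times\R\fM_{n''}$ followed by the Gysin map defines a product
\[
\mu:\cA\boxdot\cA\longrightarrow\cA .
\]

Next, write $H^*(B\{\pm1\})=\F[v]$ and consider the map
\[
\sigma:B\{\pm1\}\times\R\fM_{n'}\times\R\fM_{n''}\longrightarrow\R\fM_{n'+n''},\qquad (L,E',E'')\longmapsto (L\otimes E')\oplus E''.
\]
Let $\mathbf e$ be the mod $2$ Euler class of $\Hom(L\otimes E'_p,E''_p)^{\oplus(g-1)}$. It is a monic polynomial of degree $c$ in $v$, so it can be inverted as a Laurent series in $v^{-1}$. We put
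\[
\Delta_v=\mathbf e^{-1}\sigma^*,\qquad \Delta=[v^0]\Delta_v:\ \cA\longrightarrow\cA\boxdot\cA .
\]
The sum defining $\Delta$ is finite on each truncation of $\cA_\gamma$, so $\Delta$ is a morphism of complexes.

\begin{lem}\label{lem:shuffle}
On the direct sum of all the stalks of $\cA$, the product $\mu$ is associative and commutative, and $\Delta_v$ is a homomorphism of algebras.
\end{lem}

\begin{proof}
We use \eqref{eq:stalk}, and write $\mu$ as $*$. For disjoint subsets $I,J$ of $\{1,\dots,m\}$, put $E_I=\bigoplus_{i\in I}E_i$ and
\[
\zeta(u_I,u_J)=\prod_{i\in I,\,j\in J}(u_i+u_j)^{(g-1)\rk E_i\rk E_j}.
\]
The fibre over $E$ of the stack of exact sequences is a union of products of Grassmannians. Its tangent space at $E'\subset E$ is $\Hom(E',E/E')$, and the cokernel of the differential is $\Ext^1(E',E/E')$. The $T$-fixed points are the $E_I$. The group $T$ acts on $\Ext^1(E_i,E_j)$ and on $\Hom(E_i,E_j)$ through the character $u_i+u_j$. By Riemann--Roch, their real dimensions differ by $(g-1)\rk E_i\rk E_j$. The clean intersection and localization formulas \cite[\S3]{Qu} then give, for $f$ and $f'$ in the stalks at $[E']$ and $[E'']$,
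\begin{equation}\label{eq:shuffle}
f*f'\ =\sum_{\substack{I\sqcup J=\{1,\dots,m\}\\ E_I\simeq E'}}f(u_I)\,f'(u_J)\,\zeta(u_I,u_J).
\end{equation}
This product is associative, and it is commutative because $\zeta$ is symmetric.

For a partition $\{1,\dots,m\}=S'\sqcup S''$, the corresponding component of $\Delta_vf$ is
\[
f(u_{S'}+v,u_{S''})\,\big/\,\zeta(u_{S'}+v,u_{S''}).
\]
Apply this to a term of \eqref{eq:shuffle}, and write $I'=I\cap S'$, and so on. The factors $\zeta(u_{I'}+v,u_{J''})$ and $\zeta(u_{J'}+v,u_{I''})$ cancel. There remains
\[
\frac{f(u_{I'}+v,u_{I''})}{\zeta(u_{I'}+v,u_{I''})}\cdot\frac{f'(u_{J'}+v,u_{J''})}{\zeta(u_{J'}+v,u_{J''})}\cdot\zeta(u_{I'},u_{J'})\,\zeta(u_{I''},u_{J''}),
\]
which is the corresponding term of $\Delta_vf*\Delta_vf'$.
\end{proof}

To pass from stalks to global cohomology, we use two functors:
\[
\omega_1(K)=\bigoplus_xH^*(K_x),\qquad \omega_2(K)=\bigoplus_n\operatorname{gr}H^*(\R\M_n,K).
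\]
Here $\operatorname{gr}$ is the $E_\infty$ term of the spectral sequence with $E_2^{ij}=H^i(\R\M_n,\cH^jK)$, graded by total degree. Both functors are symmetric monoidal, because $\oplus_*$ is exact and the spectral sequence of $K\boxtimes L$ is the tensor product of those of $K$ and $L$. A morphism which is zero on stalks is zero on $E_2$, hence on $E_\infty$. Thus \emph{an identity between morphisms which holds under $\omega_1$ also holds under $\omega_2$}. In particular $\omega_2(\cA)$ is a commutative associative algebra. In either algebra, let $\mathfrak m$ be the ideal spanned by the positive levels.

Fix a homomorphism $\Gamma\to\Z/2\Z$, and call a class \emph{odd} or \emph{even} according to its image. Every class outside $2\Gamma$ is odd for some choice.

\begin{prop}\label{prop:split}
For every odd $\gamma$ of positive level, there is an idempotent $e_\gamma\in\End(\cA_\gamma)$ whose kernel, under both $\omega_1$ and $\omega_2$, is the part $(\mathfrak m^2)_\gamma$ of $\mathfrak m^2$ of class $\gamma$.
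\end{prop}

\begin{proof}
We argue by induction on the level $n$ of $\gamma$. For $\beta$ odd of level less than $n$, extend $e_\beta$ by zero to $\cA$ and put $\partial_\beta=(e_\beta\boxdot1)\circ\Delta$. Under $\omega_1$, the map $e_\beta$ kills $1$ and $\mathfrak m^2$, and the component of $\Delta_vf$ whose first factor has level zero is $1\otimes f$. Since $\Delta_v$ is multiplicative, taking the coefficient of $v^0$ gives
\begin{equation}\label{eq:leibniz}
\partial_\beta(f*f')\ =\ \partial_\beta(f)*(1\otimes f')+\partial_\beta(f')*(1\otimes f).
\end{equation}
The same identity then holds under $\omega_2$. So the morphism $\theta=\sum_\beta\mu\circ\partial_\beta$ induces a derivation of both algebras.

The component of $\Delta f$ whose second factor has level zero is $f\otimes1$. Hence, for $f$ homogeneous, $\theta f\equiv f$ modulo $\mathfrak m^2$ if $f$ is odd of level less than $n$, and $\theta f\in\mathfrak m^2$ otherwise. Consider a product of $j\ge2$ homogeneous elements of $\mathfrak m$, of total class $\gamma$. All its factors have level less than $n$, and an odd number of them are odd. So $\theta$ is the identity on $(\mathfrak m^j/\mathfrak m^{j+1})_\gamma$.

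Thus, in class $\gamma$, the map $\theta$ takes values in $\mathfrak m^2$ and is unipotent on $\mathfrak m^2$. We set $e_\gamma=1-\theta^\infty$ on $\cA_\gamma$.
\end{proof}

Let $\cQ_\gamma$ be the image of $e_\gamma$. The next argument is the classical one for Hopf algebras in characteristic $2$.

\begin{prop}\label{prop:count}
For every odd $\gamma=(n,w)$ of positive level,
\[
[z^\gamma]\,\log\sum_\beta P_t(\cA_\beta)z^\beta\ =\sum_{j\mid n,\ j\ \mathrm{odd}}\frac1j\,P_{t^j}\big(\cQ_{(n/j,w)}\big).
\]
\end{prop}

\begin{proof}
Let $B$ be the graded algebra of $\omega_2(\cA)$ for the $\mathfrak m$-adic filtration. It is generated by even elements together with a homogeneous basis $(y_i)$ of $\bigoplus_{\beta\text{ odd}}\omega_2(\cQ_\beta)$. By \eqref{eq:leibniz}, pairing the first factor of the $\partial_\beta$ with the dual basis gives derivations of $\omega_2(\cA)$. They induce derivations $\partial_i$ of $B$ which lower the $\mathfrak m$-adic degree by one. Each $\partial_i$ sends $y_i$ to $1$ and kills all the other generators.

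Let $B_0$ be the subalgebra generated by the even generators and the $y_i^2$. It is killed by all the $\partial_i$. The square-free monomials in the $y_i$ span $B$ over $B_0$. They are independent: given a relation, apply $\prod_{i\in I}\partial_i$, where $I$ indexes a maximal monomial in it. So the Hilbert series of $B$ is that of $B_0$ times $\prod_i(1+t^{k_i}z^{\beta_i})$, where $y_i$ has degree $k_i$ and class $\beta_i$. Only even classes occur in $B_0$, and the formula follows by taking logarithms.
\end{proof}

\subsection{Indecomposables and intersection cohomology}\label{sec:ident}
We return to the local model $(G,V)$ at $x=[E]$. Write $V=V^G\oplus V'$, and let $\mathcal N\subset V'$ be the set of real points of the nullcone.

\begin{lem}\label{lem:null}
If $E$ is not stable over $\R$, the kernel of $H^*_G(V')\to H^*_G(V'\setminus\mathcal N)$ lies in $\mathfrak m^2$.
\end{lem}

\begin{proof}
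Let $S_i$ be the distinct $\R$-stable summands of $E$. For a subquotient $F$ of $E$ of the same slope, put $H_i(F)=\Hom(S_i,F)$ and $W_i(F)=\Ext^1(S_i,F)$. These are vector spaces over the division algebra $\End(S_i)$, and an element $\xi\in V$ is a family of linear maps $H_i(E)\to W_i(E)$.

Consider a flag $0=F^0\subsetneq\dots\subsetneq F^l=E$ of subbundles of the same slope, with stabilizer $P\subset G$. Let $\mathfrak n$ be the space of those $\xi$ which send $H_i(F^k)$ into $W_i(F^{k-1})$ for all $i,k$. By the Hilbert--Mumford criterion, $\mathcal N$ is the union of the images of the proper maps $G\times_P\mathfrak n\to V'$, one for each type of flag.

Each $\xi\in\mathcal N$ admits a largest such flag, defined by $H_i(F^k)=\xi^{-1}W_i(F^{k-1})$. A given flag is the largest one exactly on the open set $\mathfrak n^\circ\subset\mathfrak n$ where all the maps
\[
H_i(F^{k+1}/F^k)\longrightarrow W_i(F^k/F^{k-1})\qquad(k\ge1)
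\]
are injective. Order the types by increasing $\sum_k\rk(E/F^k)$. The successive unions of the images then form a closed filtration of $\mathcal N$ with strata $G\times_P\mathfrak n^\circ$.

The homotopy quotient of $\mathfrak n^\circ$ by $P$ is a tower of real, complex and quaternionic Grassmann bundles over $B\Aut(F^1)$. Its cohomology is generated by characteristic classes, so $H^*_P(\mathfrak n)\to H^*_P(\mathfrak n^\circ)$ is onto. By induction along the filtration, the equivariant Borel--Moore homology of $\mathcal N$ is spanned by classes pushed forward from the spaces $G\times_P\mathfrak n$. Hence the kernel in the statement is spanned by the images of the Gysin maps of $G\times_P\mathfrak n\to V'$.

For a subbundle $0\ne F\ne E$ of the same slope, with stabilizer $P_F$, let $V'_F$ be the kernel of the surjection $V'\to\Ext^1(F,E/F)$. By localization, the Gysin map of $G\times_{P_F}V'_F\to V'$ is given by \eqref{eq:shuffle}, so its image lies in $\mathfrak m^2$. If $l\ge2$, the map $G\times_P\mathfrak n\to V'$ factors through this space, with $F=F^1$. If $l=1$, then $\mathfrak n=0$. We then choose any $F$, and use the surjectivity of the push-forward $H^*_G(G/P_F)\to H^*(BG)$, which follows from the Leray--Hirsch theorem.
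\end{proof}

\begin{prop}\label{prop:ident}
Let $\gamma$ be odd of level $n>0$. Let $X$ be either $\M_n$ or $\M_\sC(nr_0,\Lambda)$, with $\Lambda$ in the component of $\gamma$. Then, on $\R X\cap\R\M_\gamma$,
\[
\cQ_\gamma\ \simeq\ \bigoplus_{j\ge0}\cI_X[\delta_n-j].
\]
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:min}, with $U$ the set of real points of the stable locus $X^{\rm st}$. The right-hand side is minimal by part (b).

Suppose that the left-hand side has a summand $K\ne0$ vanishing on $U$. Among the points $x=[E]$ with $K_x\ne0$, choose one for which $\dim\Aut(E)$ is least. The algebraic group $G$ is connected, so points of $V$ outside $V^G$ have stabilizers of smaller dimension. Hence $K$ is supported, near $x$, on the image of $V^G$. The preimage of this set is $V^G\times\mathcal N$. Taking conical neighbourhoods, we see that the classes in $H^*(K_x)$ vanish on $V'\setminus\mathcal N$. By (i), $E$ is not stable over $\R$, so these classes lie in $\mathfrak m^2$ by Lemma \ref{lem:null}. They are thus both fixed and killed by $e_\gamma$, a contradiction. So the left-hand side is minimal.

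It remains to construct morphisms in both directions, which we do with correspondences as in \cite{HW}. Let $Y$ be the part of $Y_N$ lying over $X$, with $N$ large, and put $\ell=\dim Y-\dim X$. Let $\widetilde X\to X$ be a resolution which is an isomorphism over $X^{\rm st}$. Resolve the main component of $Y\times_X\widetilde X$ without changing it over $X^{\rm st}$, and call $p_1,p_2$ the projections to $Y$ and $\widetilde X$. On real points we obtain
\[
p_{1*}p_2^*:\cI_X\longrightarrow f_*\F,\qquad \psi=p_{2*}p_1^*(\eta^\ell\cdot{}):\pi_*\F\longrightarrow\cI_X,
\]
with $\eta$ as in (ii). By \eqref{eq:approx}, the first map lifts to $\varphi:\cI_X\to\pi_*\F$. Let $T_j:\pi_*\F\to\pi_*\F[-j]$ be the coefficient of $v^j$ in the pull-back by $(L,E)\mapsto L\otimes E$, and consider
\[
\bigoplus_{j\ge0}\cI_X[-j]\xrightarrow{\ (\eta^j\varphi)\ }\pi_*\F\xrightarrow{\ (\psi T_j)\ }\bigoplus_{j\ge0}\cI_X[-j].
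\]
At a point of $U$, by (i) and (ii), the stalk of $\pi_*\F$ is $\F[\eta]$ and the fibre of $\R Y$ is an $\RP^\ell$ on which $\eta^\ell\ne0$. So both morphisms are isomorphisms over $U$. Since $e_\gamma$ is the identity over $U$, we may replace $\pi_*\F$ by its summand $\cQ_\gamma[-\delta_n]$, and Lemma \ref{lem:min}(a) applies.
\end{proof}

The determinant makes $\R\fM_\gamma$ a locally trivial fibration over a $g$-torus. The surjectivity \eqref{eq:baird} passes to the direct summand $\cQ_\gamma$, so its Leray spectral sequence has constant coefficients and degenerates. With Proposition \ref{prop:ident}, this gives
\begin{equation}\label{eq:Q}
t^{\delta_n}(1-t)\,P_t(\cQ_\gamma)\ =\ P_t\big(\cI_{\M_n}|_{\R\M_\gamma}\big)\ =\ (1+t)^g\,\IP_t\big(\R\M_\sC(nr_0,\Lambda)\big).
\end{equation}

\subsection{Intersection Hodge numbers of $\M_\sC(r,d)$}\label{sec:hodge}
This section collects known results. Let $a=(a_1,\dots,a_{2g})$ and $q$ be variables with $a_ia_{i+g}=q$. We view them as the weights of the standard representation of $\mathrm{GSp}_{2g}$ and its similitude character. Define series $S_{r,d}(a,q)$ by the Harder--Narasimhan recursion
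\begin{equation}\label{eq:HN}
\frac{\prod_{k=1}^r\prod_{i=1}^{2g}(1+a_iq^{k-1})}{(1-q^r)\prod_{k=1}^{r-1}(1-q^k)^2}\ =\ \sum q^{\sum_{i<j}(r_jd_i-r_id_j+(g-1)r_ir_j)}\prod_iS_{r_i,d_i}(a,q).
\end{equation}
The sum runs over the decompositions $(r,d)=\sum(r_i,d_i)$ with strictly decreasing slopes. Put
\[
\Phi(a,q;z)\ =\ 1+\sum_{n\ge1}q^{-\delta_n}S_{nr_0,nd_0}(a,q)\,z^n.
\]

For a very general complex curve, the Mumford--Tate group of $H^1$ is $\mathrm{GSp}_{2g}$, so the Hodge structures generated by $H^1$ are described by their characters. In these terms, $S_{r,d}$ describes the cohomology of the semistable stack \cite{AB,BD}. Mozgovoy and Reineke \cite{MR} prove, in the Grothendieck ring of Hodge structures, that the intersection cohomology of the $\M_n$ is given by the plethystic logarithm of the series of these stacks. After Poincar\'e duality, their theorem says that $\IH^*(\M_n;\Q)$ has a character $I_n(a,q)$ determined by
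\begin{equation}\label{eq:MR}
\log\Phi(a,q;z)\ =\sum_{n,j\ge1}\frac{(-1)^{(g-1)nr_0(j+1)}}{j}\cdot\frac{q^{-j\delta_n}\,I_n\big(-(-a)^j,q^j\big)}{1-q^j}\,z^{nj}.
\end{equation}
For every curve, $\IH_{(x,y)}(\M_n)$ is the value of $I_n$ at $(a_i,a_{i+g})=(x,y)$.

The complex analogue of \eqref{eq:baird} holds with rational coefficients \cite[\S9]{AB}, and the intersection complex is a summand of $\pi_*\Q$ by the decomposition theorem. The argument used for \eqref{eq:Q} therefore gives
\begin{equation}\label{eq:IJ}
I_n(a,q)\ =\ J_n(a,q)\prod_{i=1}^{2g}(1+a_i),
\end{equation}
where $J_n$ is the character of $\IH^*(\M_\sC(nr_0,\Lambda);\Q)$.

We need the first terms of these characters. Assume $r\ge2$, outside the exceptional case. The non-trivial decompositions in \eqref{eq:HN} contribute multiples of $q^2$. So do all the terms coming from lower levels in the coefficient of $z^h$ in \eqref{eq:MR}, once it is multiplied by $q^{\delta_h}$. Hence
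\begin{equation}\label{eq:low}
I_h\ \equiv\ \Big(1+q+q\sum_ia_i\Big)\prod_i(1+a_i)\pmod{q^2}.
\end{equation}

\subsection{Intersection Betti numbers of $\R\M_\sC(r,d)$}\label{sec:betti}
Let $a(t)$ be the specialization, with $q=t$, in which
\[
(a_i,a_{i+g})=(t,1)\ \text{ for }1\le i<s,\qquad (a_i,a_{i+g})=(\sqrt{-t},-\sqrt{-t})\ \text{ for }s\le i\le g.
\]
It turns \eqref{eq:HN} into the recursion of Liu and Schaffhauser \cite{LS} for the real semistable stacks. For $s=g+1$, this is the key observation of \cite{BS}. Their Poincar\'e series do not depend on $w$ \cite{LS}, so
\begin{equation}\label{eq:LS}
P_t\big(\R\fM_{(n,w)}\big)\ =\ 2^{1-s}\,S_{nr_0,nd_0}\big(a(t),t\big).
\end{equation}

\begin{thm}\label{thm:formula}
If $r$ is odd or $\Lambda$ is not the square of a real line bundle, then
\[
\IP_t\big(\R\M_\sC(r,\Lambda)\big)\ =\ J_h\big(a(t),t\big).
\]
\end{thm}

\begin{proof}
The class $(h,w)$ of $\Lambda$ lies outside $2\Gamma$. Choose the parity on $\Gamma$ so that this class is odd, and let $(n,w)$ be any odd class of positive level. The elements $z_k=2^{1-s}\sum_{w'} z^{(k,w')}$ satisfy $z_kz_l=z_{k+l}$. So \eqref{eq:LS} and Proposition \ref{prop:count} give
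\[
2^{1-s}\,[z^n]\log\Phi\big(a(t),t;z\big)\ =\sum_{j\mid n,\ j\text{ odd}}\frac1j\,P_{t^j}\big(\cQ_{(n/j,w)}\big).
\]

Now specialize \eqref{eq:MR}. If $s=1$, then $n$ is odd and only odd $j$ contribute to $[z^n]$. If $s\ge2$, then one of the $a_i(t)$ equals $1$, and the terms with $j$ even vanish by \eqref{eq:IJ}. For $j$ odd, $-(-a(t))^j$ equals $a(t^j)$ up to the order within pairs. Hence
\[
[z^n]\log\Phi\big(a(t),t;z\big)\ =\sum_{j\mid n,\ j\text{ odd}}\frac1j\cdot\frac{t^{-j\delta_{n/j}}\,I_{n/j}\big(a(t^j),t^j\big)}{1-t^j}.
\]
Comparing the two formulas by induction on $n$, we find
\[
t^{\delta_n}(1-t)\,P_t\big(\cQ_{(n,w)}\big)\ =\ 2^{1-s}I_n\big(a(t),t\big)\ =\ (1+t)^gJ_n\big(a(t),t\big).
\]
The theorem follows from \eqref{eq:Q}.
\end{proof}

If $\sC$ is maximal, then $J_h(a(t),t)=\IH_{(t,1)}(\M_\sC(r,\Lambda))$. This proves the ``if'' part of Theorem \ref{thm:main}(1). Moreover, by \eqref{eq:Q} and \eqref{eq:IJ},
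\begin{equation}\label{eq:comp}
P_t\big(\cI_{\M_h}|_{\R\M_\gamma}\big)\ =\ 2^{-g}\,\IH_{(t,1)}(\M_h)\qquad\text{for }\gamma=(h,w)\notin2\Gamma .
\end{equation}
When $h$ is odd, this applies to all $2^g$ classes of level $h$, which proves the ``if'' part of (2).

\begin{proof}[Proof of Proposition \ref{prop:converse}]
The character $J_h$ is a sum of $\dim\IH^*(\M_\sC(r,\Lambda);\Q)$ monomials. At $(a(1),1)$, each of them is a fourth root of unity. This gives the inequality, with equality exactly when all these values are $1$. That is the case if $s=g+1$. If $s\le g$, the monomial $qa_g$, which occurs in $\IH^3$ by \eqref{eq:low}, takes the value $\sqrt{-1}$.
\end{proof}

\subsection{The case of a square determinant}\label{sec:square}
Assume now that $\sC$ is maximal, that $r$ is even and that $\Lambda$ is the square of a real line bundle. Then $h$ is even. Outside the exceptional case, $c=(g-1)r^2/4$ is at least $2$.

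\begin{prop}\label{prop:square}
For $X=\M_\sC(r,\Lambda)$, we have $\dim H^1(\R X,\cI_X)\ge2^g$. For $X=\M_\sC(r,d)$, we have $\dim H^1(\R\M_{(h,0)},\cI_X)\ge2^g+g$.
\end{prop}

By \eqref{eq:low} and \eqref{eq:comp}, $\IH$-expressivity would force these dimensions to be $g+1$ and $2g+1$. Since $2^g>g+1$, the proposition completes the proof of Theorem \ref{thm:main}.

The classes we need are dual to pieces of real exceptional divisors. Let $S\subset X$ be the locus of sums $E_1\oplus E_2$ of two non-isomorphic stable bundles of rank $r/2$. It is irreducible, and closed in the open set $X^{\rm st}\cup S$. By Luna's theorem, the transverse singularity along $S$ is the cone of $c\times c$ matrices of rank at most one. Choose a real resolution $\rho:\widetilde X\to X$ which, over $X^{\rm st}\cup S$, is the blow-up of $S$. Let $D_0$ be the exceptional divisor over $S$. Its fibres are
\[
\mathbf P\Ext^1(E_1,E_2)\times\mathbf P\Ext^1(E_2,E_1).
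\]

Let $b$ be the Brauer class on $X^{\rm st}$ which obstructs the existence of a universal bundle. It vanishes at a real point exactly when this point comes from a real bundle. Let $D\subset\widetilde X$ be a prime divisor with Zariski dense real points, and let $\kappa=\R(D)$. The residue of $b$ along $D$ is a character $\chi:\mathrm{Gal}(\overline\kappa/\kappa)\to\Q/\Z$ \cite[Ch.~XII]{Se}. It defines a cyclic extension $\kappa'/\kappa$, of degree $k_D$. If $k_D$ is even, let $\iota$ be the involution in its Galois group.

\begin{lem}\label{lem:half}
If $k_D$ is even, there is a point $\phi\in\M_{h/2}(\kappa')$ such that $\phi\oplus\iota(\phi)$ is the image under $\rho$ of the generic point of $D$.
\end{lem}

\begin{proof}
Write $k=k_D$. The completion of $\R(X)$ along $D$ is $\kappa(\!(\varpi)\!)$. Choose a finite Galois extension $\kappa_1/\kappa$ containing $\kappa'$, with group $H$, such that $b$ splits over $\kappa_1(\!(\varpi)\!)$. The generic point of $X$ is then given by a bundle $E$ over this field. By Langton's theorem \cite{La}, $E$ has a model $L$ over $\kappa_1[\![\varpi]\!]$ with semistable reduction.

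For $\sigma\in H$, choose a $\sigma$-semilinear automorphism $A_\sigma$ of $E$. The scalars $A_\sigma A_{\sigma'}A_{\sigma\sigma'}^{-1}$ form a cocycle representing $\pm b$. By definition of the residue, their valuations are $\lambda(\sigma)+\lambda(\sigma')-\lambda(\sigma\sigma')$, for a function $\lambda:H\to\frac1k\Z$ lifting $\pm\chi$. For $j\in\Z$, put
\[
L_j=\sum_{\sigma\in H}\varpi^{\lceil j/k-\lambda(\sigma)\rceil}A_\sigma L .
\]
Then $L_{j+1}\subset L_j$, $L_{j+k}=\varpi L_j$ and $A_\sigma L_j=L_{j+k\lambda(\sigma)}$.

Semistable bundles of slope $d/r$ on $\sC_{\kappa_1}$ form an abelian category closed under extensions. For $N$ large, $L_j/\varpi^NL$ is a sum of images of morphisms of this category with target $\varpi^{-N}L/\varpi^NL$. So all the quotients $L_j/L_{j'}$ belong to it. In particular $L_0$ is a model with semistable reduction, and $[L_0/L_k]$ is the image of the generic point of $D$. Put $\phi=[L_0/L_{k/2}]$. An element $\sigma$ fixes $\phi$ if $\chi(\sigma)=0$, and sends it to $[L_{k/2}/L_k]$ if $\chi(\sigma)=1/2$. The lemma follows.
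\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:square}]
All chains below are semialgebraic, with coefficients in $\F$.

\emph{Step 1: a cycle of codimension one.} For each $D$ with $k_D$ even, choose a smooth projective Galois-equivariant model $D'\to D$ of $\kappa'$ on which $\phi$ is a morphism. There are finitely many such $D$, all outside $X^{\rm st}$. Let $\Sigma$ be the sum over these $D$ of the images of the $\R D'$, each counted once.

Let $\Omega\subset\R\widetilde X$ be the closure of the set of stable points where $b$ vanishes. Over the henselization at the generic point of any $D$, the class $b$ is the sum of an unramified class and the cyclic class $(\chi,\varpi)$. So a general point of $\R D$ lies in $\partial\Omega$ exactly when it does not lift to a real point of the cyclic cover. If $k_D$ is odd, it always lifts. Hence
\[
\Sigma\ =\ \partial\Omega+\sum_{k_D\text{ even}}[\R D].
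\]
Each $[\R D]$ is a cycle \cite{BH}, so $\Sigma$ is a cycle.

\emph{Step 2: splitting the cycle.} For each of the $2^g$ classes $(h/2,w)\in\Gamma$, put
\[
Z_w=\{y\oplus y\ :\ y\in\R\M_{(h/2,w)}\}.
\]
These sets are compact and pairwise disjoint. Let $O$ be the union of the connected components of some $\R D'$ in one orbit of $\Z/k_D$, and let $\Sigma_O$ be its image in $\R D$. Choose a component in $O$. It is mapped by $\phi$ into a single $\R\M_{(h/2,w)}$, and we give $O$ the label $w$.

The chain $\Sigma_O$ is the push-forward of the fundamental chain of $O/(\Z/k_D)$. The boundary of this quotient comes from hypersurfaces fixed by a reflection, which can only be $\iota$. A fixed point of $\iota$ has a translate $y$ in the chosen component, and its image in $X$ is $\phi(y)\oplus\phi(y)$. So $\partial\Sigma_O$ lies over $Z_w$.

Let $\Sigma_w$ be the sum of all the $\Sigma_O$ with label $w$. The chains $\partial\Sigma_w$ have disjoint supports and their sum is $\partial\Sigma=0$. So each $\Sigma_w$ is a cycle. Let $\xi_w\in H^1(\R\widetilde X)$ be its dual class.

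\emph{Step 3: the divisor $D_0$.} The set $\R S$ contains a point $F\oplus\overline F$. To get one, take $F$ stable, with determinant a real square root of $\Lambda$ twisted by a general anti-invariant point of $\Pic^0(\sC)$. At this point the real transverse cone consists of the Hermitian matrices of rank at most one, and the real bundles give those of one sign. So $b$ changes across $\R D_0$, and $k_{D_0}$ is even.

For $D_0$, the point $\phi$ must be one of the two summands, and $\iota$ exchanges them. Therefore a general real point of $D_0$ lifts to $\R D_0'$ exactly when its two summands are real points.

For each $w$, choose a real bundle $F_w$ of class $(h/2,w)$ which is stable over $\C$. After a twist we may assume $(\det F_w)^2\simeq\Lambda$. Let $L$ lie in the identity component of $\R\Pic^0(\sC)$, with $L^r$ non-trivial. Then
\[
x_w=[F_w\otimes L\ \oplus\ F_w\otimes L^{-1}]
\]
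is a point of $\R S$, with real fibre $\Pi_w=\RP^{c-1}\times\RP^{c-1}$. Near $\Pi_w$, the cycle $\Sigma_{w'}$ equals $\R D_0$ if $w'=w$, and is empty otherwise. The normal bundle of $D_0$ restricts to $\mathcal O(-1,-1)$ on the fibre. So $\xi_{w'}$ restricts to the sum of the two generators of $H^1(\Pi_w)$ if $w'=w$, and to zero otherwise.

\emph{Step 4: the classes survive in $\cI_X$.} Let $K$ be as in \eqref{eq:defI}. Near $x_w$ it is supported on $\R S$. So $\cH^1(K)_{x_w}$ comes from cohomology with supports in $\R D_0$, and has dimension at most one.

Since $g\ge2$, we can join $L$ to $L^{-1}$ by a path avoiding the $r$-torsion points. This gives a loop in $\R S$ whose monodromy exchanges the two generators of $H^1(\Pi_w)$. Along this loop, $\cH^1(\rho_*\F)$ is thus an indecomposable local system of rank two. Its direct summand $\cH^1(K)$ must vanish.

Consequently the restriction map
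\[
H^1(\R\widetilde X)\longrightarrow H^1(\R X^{\rm st})\oplus\bigoplus_wH^1(\Pi_w)
\]
kills $H^1(\R X,K)$. By Step 3 its rank is at least $2^g$, which proves the first bound.

For $X=\M_\sC(r,d)$, we work over $\R\M_{(h,0)}$ and add the $g$ classes pulled back by the determinant. They vanish on the $\Pi_w$. They are independent on $\R\fM_{(h,0)}$ by \eqref{eq:baird} and Leray--Hirsch. They remain so on the stable locus, whose complement in the stack has codimension at least $(g-1)(r-1)\ge2$. This proves the second bound.
\end{proof}

\section{Two complements}\label{sec:compl}

\subsection{Torsion}
The definition of $\IH$-expressivity compares mod $2$ groups on $\R X$ with rational groups on $X$. When $\gcd(r,d)$ is odd, one can use mod $2$ coefficients on both sides, as in the Smith--Thom inequality.

\begin{prop}
Let $X$ be $\M_\sC(r,d)$ or $\M_\sC(r,\Lambda)$, with $\gcd(r,d)$ odd. Then $\IH^i(X;\F)$ and $\IH^i(X;\Q)$ have the same dimension for all $i$. Hence, if $\sC$ is maximal,
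\[
\dim H^*(\R X,\cI_X)\ =\ \dim\IH^*(X;\F).
\]
\end{prop}

\begin{proof}
We work on complex points, with coefficients in the $2$-adic integers $\Z_2$, and keep the notation of the proof of Proposition \ref{prop:ident}. Let $\mathcal E$ be the unique indecomposable summand of $\rho_*\Z_2$ with dense support \cite{HW}. It is self-dual up to shift.

The scalars act on $\det E_p$ and on the determinant of cohomology with weights $r$ and $d+r(1-g)$. One of these is odd. Let $\eta$ be the first Chern class of the corresponding line bundle. Then $p_{2*}p_1^*\circ\eta^\ell\circ p_{1*}p_2^*$ induces an endomorphism of $\mathcal E$ which is generically multiplication by an odd number, and so is invertible. Thus both $\mathcal E$ and $\mathcal E[-2\ell]$ are summands of $f_*\Z_2$.

The map $f$ is virtually small \cite{MR}: the non-stable points whose fibre has dimension $k$ form a set of codimension greater than $2(k-\ell)$. Using the summand $\mathcal E[-2\ell]$, we see that $\mathcal E\otimes^L\F$ and $\mathcal E\otimes\Q_2$ satisfy the support condition for the intersection complex. They are self-dual, so they are the intersection complexes with these coefficients.

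Finally, for $N$ large, $H^*(X,\mathcal E)$ is a summand of the cohomology of $Y$ in a range where it agrees with that of the semistable stack. The latter is torsion-free \cite{AB}. The universal coefficient theorem gives the first claim, and Theorem \ref{thm:main} gives the second.
\end{proof}

\subsection{Rank two}
Let $\sC$ be maximal, and let $\Lambda$ be of even degree and not the square of a real line bundle. Theorem \ref{thm:formula}, with \eqref{eq:HN} and \eqref{eq:MR}, gives
\[
\IP_t\big(\R\M_\sC(2,\Lambda)\big)\ =\ (1+t)^{g-1}(1+t^2)\,\frac{(1+t^2)^{g-1}-(2t)^{g-1}}{(1-t)^2}.
\]
For $g=2$, this is the Poincar\'e polynomial of $\RP^3$. For $g=3$, the moduli space is a singular sixfold, and the real intersection Betti numbers are $1,4,7,8,7,4,1$. Replacing $\Lambda$ by the trivial bundle gives another real structure on the same complex sixfold. By Proposition \ref{prop:square}, its first intersection Betti number is at least $8$.

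\begin{thebibliography}{DoMo21}

\bibitem[AB83]{AB} M.~F.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[Bai17]{Ba} T.~J.~Baird, \emph{Moduli spaces of vector bundles with fixed determinant over a real curve}, arXiv:1703.00778.

\bibitem[Bai25]{BaHiggs} T.~J.~Baird, \emph{Betti numbers of the moduli space of Higgs bundles over a real curve}, arXiv:2512.06527.

\bibitem[BD07]{BD} K.~Behrend and A.~Dhillon, \emph{On the motivic class of the stack of bundles}, Adv. Math. \textbf{212} (2007), 617--644.

\bibitem[BHH10]{BHH} I.~Biswas, J.~Huisman and J.~Hurtubise, \emph{The moduli space of stable vector bundles over a real algebraic curve}, Math. Ann. \textbf{347} (2010), 201--233.

\bibitem[BH61]{BH} A.~Borel and A.~Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France \textbf{89} (1961), 461--513.

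\bibitem[BS22]{BS} E.~Brugall\'e and F.~Schaffhauser, \emph{Maximality of moduli spaces of vector bundles on curves}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~24.

\bibitem[DM20]{DM} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020), 777--871.

\bibitem[DoMo21]{DoMo} V.~Dotsenko and S.~Mozgovoy, \emph{DT invariants from vertex algebras}, arXiv:2108.10338.

\bibitem[Efi12]{Ef} A.~I.~Efimov, \emph{Cohomological Hall algebra of a symmetric quiver}, Compos. Math. \textbf{148} (2012), 1133--1146.

\bibitem[Fu23]{Fu} L.~Fu, \emph{Maximal real varieties from moduli constructions}, arXiv:2303.03368.

\bibitem[GH81]{GH} B.~H.~Gross and J.~Harris, \emph{Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 157--182.

\bibitem[Hon26]{Hone} C.~Hone, \emph{Real algebraic varieties and their intersection cohomology}, arXiv:2606.09149.

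\bibitem[HW23]{HW} C.~Hone and G.~Williamson, \emph{Geometric extensions}, arXiv:2309.11780.

\bibitem[KS11]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011), 231--352.

\bibitem[Lan75]{La} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. (2) \textbf{101} (1975), 88--110.

\bibitem[LS13]{LS} C.-C.~M.~Liu and F.~Schaffhauser, \emph{The Yang--Mills equations over Klein surfaces}, J. Topol. \textbf{6} (2013), 569--643.

\bibitem[Lun73]{Lu} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[MR15]{MR} S.~Mozgovoy and M.~Reineke, \emph{Intersection cohomology of moduli spaces of vector bundles over curves}, arXiv:1512.04076.

\bibitem[NR69]{NR} M.~S.~Narasimhan and S.~Ramanan, \emph{Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. (2) \textbf{89} (1969), 14--51.

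\bibitem[Qui71]{Qu} D.~Quillen, \emph{Elementary proofs of some results of cobordism theory using Steenrod operations}, Adv. Math. \textbf{7} (1971), 29--56.

\bibitem[Ser79]{Se} J.-P.~Serre, \emph{Local fields}, Grad. Texts in Math. \textbf{67}, Springer, 1979.

\end{thebibliography}

\end{document}
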